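\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\cgon}{conn.gon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ratmap}{\dashrightarrow}

\title[A uniform Kobayashi--Ochiai theorem]{A uniform Kobayashi--Ochiai theorem for varieties of bounded irrationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety $X$ admits only finitely many dominant maps to varieties of general type. Using the recent solution of Lang's geometric conjecture, we prove that the number of such maps to targets of bounded dimension and volume is bounded in terms of the connecting gonality of $X$ alone.
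\end{abstract}
\maketitle

\section{Introduction}

The theorem of Kobayashi and Ochiai \cite{KO} says that a complex variety $X$ has only finitely many dominant rational maps to a given variety $Y$ of general type. By the solution of the Iitaka--Severi conjecture \cite{Mae,HM,Tak,Tsu}, finiteness persists when $Y$ varies. Here we prove a uniform version of both statements (Theorem \ref{thm1}). Our bound does not involve the volume, the Betti numbers or even the dimension of $X$. It only involves how far $X$ is from being rational. \smallbreak

The \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\ratmap \PP^{\dim X}$. The \emph{connecting gonality} $\cgon(X)$ is the least $e$ such that two general points of a projective model of $X$ lie on an irreducible curve whose normalization has gonality at most $e$. Equivalently, there is a family $\mathcal C\to T$ of smooth projective curves of gonality at most $e$, and a rational map $\mathcal C\ratmap X$, such that $\mathcal C\times_T\mathcal C\ratmap X\times X$ is dominant. One has $\cgon(X)\leq\irr(X)$; see \cite{BDELU}. The \emph{volume} of a variety is that of the canonical divisor of a smooth projective model.

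\begin{theorem}\label{thm1}
For all positive integers $e,n,v$ there is an integer $N=N(e,n,v)$ with the following property. Let $X$ be a complex variety of any dimension with $\cgon(X)\leq e$. Let $Y$ run through representatives of the birational classes of varieties of general type of dimension at most $n$ and volume at most $v$. Then the total number of dominant rational maps $X\ratmap Y$ is at most $N$.
\end{theorem}

These sources $X$ are far from forming a bounded family. For example, one may pull back a fixed finite map $Y\to\PP^n$ along an arbitrary dominant map $\PP^m\ratmap\PP^n$. \smallbreak

Our main result, Theorem \ref{thm:final}, is stronger in two ways. First, the source may also be a cover of bounded degree of any variety which is special in the sense of Campana \cite{Cam}. Second, the maps need not be dominant. Every variety $Y$ of general type has a dense open $U$ such that the rational maps $X\ratmap U$ determine a bounded number of quotients of $X$, and a bounded number of them dominate any given subvariety of $U$. These two bounds depend only on $Y$ and $e$, although the subvarieties of $U$ can have arbitrarily large volume. \smallbreak

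The earlier estimates in the theorem of Kobayashi--Ochiai \cite{BD,Hei,NP} grow with the volume or the Betti numbers of the source; for curves they grow with its genus (see \cite{Tan}). In another direction, Bartsch and Javanpeykar \cite{BJ} extended the finiteness to orbifold pairs, and with Rousseau \cite{BJR} they treated varying maps of general type. The closest precedents for Theorem \ref{thm1} belong to the circle of ideas of Caporaso, Harris and Mazur \cite{CHM}. Abramovich and Voloch \cite{AV} and Pacelli \cite{Pac} deduced from Lang's conjectures uniform bounds for the non-constant points of curves over function fields of bounded gonality. This accounts for the case in which $X$ is a curve and $Y$ is a fixed curve. We treat sources and targets of every dimension, and all targets at once. \smallbreak

The proof relies on Lang's geometric conjecture, which we quote from recent preprints as Theorem \ref{thm:lang} and do not reprove. Apart from it, Theorems \ref{thm1} and \ref{thm:final} use only long-established results. Our constant is not effective, and we do not obtain the analogue for the orbifold targets of \cite{BJ}. Remarks \ref{rem:sharp} and \ref{rem:charp} show that the theorem fails without the bound on the volume, with the covering gonality in place of the connecting gonality, and in positive characteristic. \smallbreak

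There is also an arithmetic application. Together with the Bombieri--Lang conjecture, whose proof has been announced, our theorem gives a bound of the same kind for every variety over a number field with a dense set of points of degree at most $e$ (Corollary \ref{cor:arith}). The bound does not depend on the number field. \smallbreak

To prove Theorem \ref{thm:final}, we take the ultraproduct $L/k$ of the function fields of a sequence of counterexamples. This gives infinitely many $L$-points on one fixed scheme. The classical finiteness theorems do not apply, because $L$ need not be finitely generated over $k$. The heart of the proof is that infinitely many of these points are nevertheless defined over a single finitely generated subfield (Proposition \ref{prop0}). As in \cite{CHM,AV,Pac}, the fibered power theorem \cite{Abr} puts the points into a constant family. However, this happens only along the connecting curves, so over a larger field of constants, and only on a Weil restriction. We return to $k$ by means of the rigidity of pluricanonical forms (Lemma \ref{lem:rigid}) and a projective frame chosen among the points themselves.

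\subsection{Conventions}
Except in Remark \ref{rem:charp}, fields have characteristic zero. Schemes are separated and of finite type over a field, and a \emph{variety} is an integral such scheme. A variety is \emph{of general type} if it is geometrically integral and a smooth projective model has big canonical divisor. This includes a rational point. Let $L$ be an extension of an algebraically closed field $k$. A \emph{subfield of general type} of $L/k$ is an intermediate field which is the function field of a variety of general type over $k$. If $H$ is an affine $k$-scheme and $x\in H(L)$, then $k(x)\subset L$ is the field generated by the coordinates of $x$. It is the function field of a closed subvariety of $H$, the \emph{locus} of $x$. ``Almost all'' elements of a set means all but finitely many.

\section{Subvarieties of general type}

In this section we place all varieties of general type of bounded dimension and volume inside one scheme, all of whose subvarieties are of general type (Proposition \ref{prop:universal}).

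We use two standard facts. First, if $V\to V'$ is a dominant morphism of varieties over an algebraically closed field, and $V'$ and the components of the geometric generic fibre are of general type, then so is $V$. This is \emph{additivity} \cite{Vie}, combined with Stein factorization. Second, plurigenera are constant in smooth projective families \cite{Siu}.

The next statement is Lang's geometric conjecture, in the form recorded in \cite[Theorem 3.4]{SF}. See \cite[\S1]{GHX} for an account of the recent work on the conjectures of Lang and Vojta, in particular of the geometric inequality \cite[Theorem 14.1]{OAI}.

\begin{theorem}[Geometric Lang]\label{thm:lang}
Let $Y$ be a smooth projective complex variety of general type. There is a dense open $U\subset Y$ such that every closed subvariety of $Y$ which meets $U$ is of general type.
\end{theorem}

\begin{definition}
A scheme $H$ over a field $K$ is \emph{hereditary} if, for every algebraically closed extension $\Omega$ of $K$, every subvariety of $H_\Omega$ is of general type.
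\end{definition}

Subschemes, base changes and finite disjoint unions of hereditary schemes are hereditary.

\begin{lemma}\label{lem:weil}
A finite product of hereditary schemes is hereditary. If $L/F$ is a finite field extension and $H$ is a hereditary affine $L$-scheme, then $\Res_{L/F}H$ is hereditary.
\end{lemma}
\begin{proof}
Let $V\subset (H\times H')_\Omega$ be a subvariety. The closure of its image in $H_\Omega$ is of general type. The components of the geometric generic fibre are subvarieties of a base change of $H'$, so they are of general type as well. Additivity gives the first claim. Over an algebraically closed $\Omega\supset F$, the Weil restriction is the product of the base changes of $H$ along the $F$-embeddings $L\to\Omega$. This gives the second.
\end{proof}

\begin{lemma}\label{lem:open}
Every complex variety of general type has a hereditary dense affine open.
\end{lemma}
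\begin{proof}
We may assume that the variety is $Y_\CC$, where $Y$ is smooth and projective over a finitely generated field $K\subset\CC$. Consider the closure of the union of the subvarieties of $Y_\CC$ which are not of general type. It is a proper subset by Theorem \ref{thm:lang}. It is stable under $\Aut(\CC/K)$, and hence defined over $K$. Let $U\subset Y$ be a dense affine open of its complement. If $\Omega\supset K$ is algebraically closed, any subvariety of $U_\Omega$ is defined over a countable algebraically closed extension of $K$. That extension embeds into $\CC$ over $K$, so the subvariety is of general type.
\end{proof}

We need a version for families which covers all fibres over a Zariski open set, and not only the very general ones.

\begin{lemma}\label{lem:family}
Let $\pi\colon\mathcal Y\to T$ be a dominant morphism of complex varieties with generic fibre of general type. There are a dense affine open $\mathcal U\subset\mathcal Y$ and a hereditary affine complex variety $\mathcal U'$ with the following property. For every algebraically closed $k\supset\CC$ and every $t\in T(k)$, the fibre $\mathcal U_t$ is isomorphic to a closed subscheme of $\mathcal U'_k$. In particular, $\mathcal U_t$ is hereditary.
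\end{lemma}
\begin{proof}
After shrinking $T$, there is a finite \'etale cover $T'\to T$ with $T'$ of general type. Indeed, if $\dim T>0$, take a double cover of a smooth projective model, branched along a sufficiently ample smooth divisor. As the generic fibre of $\pi$ is geometrically integral, $\mathcal Y'=\mathcal Y\times_TT'$ is a variety. It is of general type by additivity. By Lemma \ref{lem:open}, it is hereditary outside a proper closed subset $Z$. Since $\mathcal Y'\to\mathcal Y$ is finite, some dense affine open $\mathcal U\subset\mathcal Y$ avoids the image of $Z$. Put $\mathcal U'=\mathcal U\times_TT'$. A point $t\in T(k)$ lifts to some $t'\in T'(k)$, and $\mathcal U_t\cong\mathcal U'_{t'}$.
\end{proof}

\begin{proposition}\label{prop:universal}
Given $n$ and $v$, there is a hereditary affine $\CC$-scheme $H$ such that every complex variety of general type of dimension at most $n$ and volume at most $v$ is birational to a closed subvariety of $H$.
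\end{proposition}
\begin{proof}
By \cite{HM,Tak,Tsu}, these varieties are birationally bounded: there is a projective morphism $\mathcal Y\to T$ of $\CC$-schemes such that each of them is birational to an integral fibre. Let $A\subset T(\CC)$ be the set of points whose fibre is a variety of general type. We construct a scheme $H$ for the fibres over $A$ by noetherian induction on $T$. Taking disjoint unions, we may assume that $T$ is a variety in which $A$ is dense, and it suffices to treat a dense open of $T$.

Geometric integrality of fibres is a constructible condition. After shrinking $T$, we may thus assume that $\mathcal Y\to T$ is flat with geometrically integral fibres, so that $\mathcal Y$ is a variety. We may also assume that a projective resolution of $\mathcal Y$ is smooth over $T$ and induces a resolution of each fibre. By invariance of plurigenera, the generic fibre is of general type. Take $\mathcal U$ and $\mathcal U'$ from Lemma \ref{lem:family}. For all $t$ in a dense open of $T$, the fibre $\mathcal U_t$ is a dense open of $\mathcal Y_t$ and a closed subvariety of $\mathcal U'$.
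\end{proof}

\section{Ultraproducts of function fields}

We now introduce a measure of irrationality for field extensions which need not be finitely generated. We show that bounds for it pass to ultraproducts (Corollary \ref{cor:ultra}).

\begin{definition}
An extension $F$ of an algebraically closed field $k$ is \emph{Lang-trivial} if its only subfield of general type is $k$.
\end{definition}

If $F/k$ is Lang-trivial and $H$ is a hereditary affine $k$-scheme, then
\begin{equation}\label{eq:constant}
H(F)=H(k),
\end{equation}
because $k(x)$ is a subfield of general type for every $x\in H(F)$. The function field of a rational variety is Lang-trivial, and so is that of any special variety \cite{Cam}.

\begin{definition}\label{def:gamma}
Let $L$ be an extension of an algebraically closed field $k$. A \emph{probe of degree $d$} for $L/k$ is a tower of fields
\[ k\subset k'\subset F\subset L' \]
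together with a $k$-embedding $L\subset L'$, where $k'$ is algebraically closed, $F/k'$ is Lang-trivial, and $[L':F]=d<\infty$. Finitely many probes $(k_j,F_j,L_j)$ are \emph{separating} if
\[ \bigcap_j\,(L\cap k_j)=k, \]
where $L\cap k_j$ is formed in $L_j$. We let $\gamma(L/k)$ be the least sum of the degrees of a separating collection of probes, or $\infty$ if there is none. For a complex variety $X$ we put $\gamma(X)=\gamma(\CC(X)/\CC)$.
\end{definition}

\begin{lemma}\label{lem:gamma}
Let $X$ be a complex variety.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $X$ is dominated by a variety $Z$ which has a dominant rational map of degree $d$ to a variety $S$, with $\CC(S)/\CC$ Lang-trivial. Then $\gamma(X)\leq d$.
\item We have $\gamma(X)\leq\cgon(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the single probe $(\CC,\CC(S),\CC(Z))$.

For (b), take a family $\mathcal C\to T$ as in the definition of $e=\cgon(X)$. Let $k'$ be an algebraic closure of $\CC(T)$, and let $L'$ be the function field of $\mathcal C_{k'}$. This curve has gonality at most $e$, so $L'$ has degree at most $e$ over a rational function field $F=k'(u)$. The map $\mathcal C\ratmap X$ embeds $\CC(X)$ in $L'$. If $a\in\CC(X)$ lies in $k'$, then $a(x)-a(x')$ vanishes on $\mathcal C\times_T\mathcal C$, and hence on $X\times X$. So $a$ is constant, and this one probe is separating.
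\end{proof}

Using several probes, one sees in the same way that a product of $r$ hyperelliptic curves has $\gamma\leq 2r$.

Fix a non-principal ultrafilter on $\mathbb N$. A statement holds for \emph{most} $\nu$ if it holds on a member of the ultrafilter. For extensions $F_\nu$ of $\CC$, we write $F_*$ for their ultraproduct, with $\CC$ embedded diagonally. If $H$ is an affine $\CC$-scheme, a point of $H(F_*)$ is represented by points $x_\nu\in H(F_\nu)$ given for most $\nu$. Two such sequences represent the same point if and only if they agree for most $\nu$.

The next proposition is a version with varying constants of an idea from \cite[Corollary 3.6]{SF}, where Theorem \ref{thm:lang} is used to guarantee general type by a first-order formula.

\begin{proposition}\label{prop:ultra}
Let $k_\nu\supset\CC$ be algebraically closed fields and let $F_\nu/k_\nu$ be Lang-trivial extensions. Then $F_*/k_*$ is Lang-trivial.
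\end{proposition}
\begin{proof}
The field $k_*$ is algebraically closed. Let $W$ be an affine variety of general type over $k_*$ with $k_*(W)\subset F_*$. We spread $W$ out to a dominant morphism $\mathcal W\to T$ of affine complex varieties, with $\CC(T)\subset k_*$ and with generic fibre of general type. Let $t\in T(k_*)$ and $w\in\mathcal W(F_*)$ be the resulting points, so that $w$ lies over $t$. Let $\mathcal U\subset\mathcal W$ be given by Lemma \ref{lem:family}. As $w$ maps to the generic point of $\mathcal W$, it lies in $\mathcal U(F_*)$.

For most $\nu$, we obtain a point $w_\nu\in\mathcal U(F_\nu)$ lying over a point $t_\nu\in T(k_\nu)$. The $k_\nu$-scheme $\mathcal U_{t_\nu}$ is hereditary, so \eqref{eq:constant} shows that $w_\nu\in\mathcal U(k_\nu)$. Hence the coordinates of $w$ lie in $k_*$. They generate $k_*(W)$ over $k_*$, so $W$ is a point.
\end{proof}

\begin{corollary}\label{cor:ultra}
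Let $k_\nu\supset\CC$ be algebraically closed fields. If $\gamma(L_\nu/k_\nu)\leq e$ for all $\nu$, then $\gamma(L_*/k_*)\leq e$.
\end{corollary}
\begin{proof}
For each $\nu$, choose an ordered separating collection of probes of total degree at most $e$. The list of degrees $(d_1,\ldots,d_r)$ is the same for most $\nu$. An ultraproduct of field extensions of degree $d_j$ has degree $d_j$. By Proposition \ref{prop:ultra}, the ultraproduct of the $j$-th probes is therefore a probe of degree $d_j$ for $L_*/k_*$. Suppose that $a\in L_*$ lies in the field of constants of each of these $r$ probes. Since $r$ is finite, the same holds for $a_\nu$, for most $\nu$. Then $a_\nu\in k_\nu$ for most $\nu$, so $a\in k_*$.
\end{proof}

\section{Constant families of points}

This section contains two descent statements. The first concerns varieties of general type with many points over a Lang-trivial field (Proposition \ref{prop:descent}). The second concerns varieties of general type dominated by a constant variety (Lemma \ref{lem:rigid}).

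\begin{definition}
Let $V$ be a variety over a field $K$. An infinite set $\Sigma\subset V(K)$ is \emph{generic in $V$} if every proper closed subset of $V$ contains only finitely many of its points.
\end{definition}

Equivalently, every infinite subset of $\Sigma$ is dense. The closure of a set of rational points commutes with extension of the ground field, so $\Sigma$ stays generic after any such extension. A birational map is an isomorphism near almost all points of $\Sigma$, and their images are again generic.

\begin{lemma}\label{lem:generic}
Let $H$ be a $K$-scheme. Every infinite subset of $H(K)$ has an infinite subset which is generic in a geometrically integral closed subvariety $V\subset H$ of positive dimension.
\end{lemma}
\begin{proof}
Let $V$ be a minimal closed subset containing infinitely many of the points, with its reduced structure. It is irreducible of positive dimension, and the points on it are generic. It has a smooth $K$-point, so it is geometrically integral.
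\end{proof}

We use the fibered power theorem in the form which identifies its target.

\begin{theorem}[{Abramovich \cite[Theorem 0.1]{Abr}}]\label{thm:abr}
Let $\mathcal V\to B$ be a smooth projective family of positive-dimensional varieties of general type over a complex variety $B$. For all sufficiently large $m$, the $m$-pointed birational moduli map $\mu\colon\mathcal V^m_B\ratmap W$ is a dominant rational map to a variety $W$ of general type.
\end{theorem}

The map $\mu$ sends a general tuple to the birational class of the corresponding $m$-pointed fibre. We only need the following part of this description. There is a dense open $O\subset\mathcal V^m_B$ on which $\mu$ is defined and has this property: if geometric points $(x_i)$ and $(x_i')$ of $O$ lie over the same point of $B$ and have the same image under $\mu$, then some birational automorphism of that fibre is defined at each $x_i$ and sends it to $x_i'$.

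\begin{proposition}\label{prop:descent}
Let $k\supset\CC$ be algebraically closed and let $F/k$ be Lang-trivial. Let $V$ be a variety of general type over $F$, and let $\Sigma\subset V(F)$ be generic. Then there are a smooth projective variety $P$ over $k$ and a birational map $\phi\colon V\ratmap P_F$ such that $\phi(x)\in P(k)$ for almost all $x\in\Sigma$.
\end{proposition}
\begin{proof}
We may assume that $V$ is smooth and projective. Spread it out to a family $\mathcal V\to B$ as in Theorem \ref{thm:abr}, with $\CC(B)\subset F$. Choose $m\geq2$ and $\mu\colon O\to W$ as above. By Lemma \ref{lem:open}, we may shrink $W$ and $O$ so that $W$ is affine and hereditary. Base change gives a dense open $O_F\subset V^m$ and an $F$-morphism $\mu\colon O_F\to W_F$.

The group of birational automorphisms of $V_{\overline F}$ is finite. So there is a dense open $V'\subset V$ none of whose $\overline F$-points is fixed by a non-trivial element of this group. Since $\Sigma^m$ is dense in $V^m$, we can choose $(x_1,\ldots,x_m)\in\Sigma^m\cap O_F$ with $x_1\in V'$. The formula
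\[ \phi(x)=\mu(x_1,\ldots,x_{m-1},x) \]
defines a morphism to $W_F$ on an open neighbourhood $V''$ of $x_m$. If two $\overline F$-points $x,x'$ of $V''$ have the same image, then some birational automorphism fixes $x_1$ and sends $x$ to $x'$. It must be the identity. Thus $\phi$ is injective on $\overline F$-points, and hence birational onto the closure of its image.

By \eqref{eq:constant}, we have $\phi(\Sigma\cap V'')\subset W(F)=W(k)$. Let $P\subset W_k$ be the closure of this set. As $\Sigma$ is dense, the closure of the image of $\phi$ is $P_F$. Finally, replace $P$ by a smooth projective model; this affects only finitely many points of $\Sigma$.
\end{proof}

For the second statement we need the classical finiteness theorems.

\begin{theorem}\label{thm:classical}
Let $L$ be a finitely generated extension of an algebraically closed field $k$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite{Mae,HM,Tak,Tsu})} The extension $L/k$ has only finitely many subfields of general type.
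\item \textup{(\cite{KO})} If $Y$ is a variety of general type over $k$, there are only finitely many $k$-embeddings $k(Y)\to L$.
\end{enumerate}
\end{theorem}

The references treat $k=\CC$. The general case follows, since countably many subfields or embeddings are defined over a countable algebraically closed field, which embeds into $\CC$.

\begin{lemma}\label{lem:rigid}
Let $L$ be an extension of an algebraically closed field $k$. Let $P$ be a smooth projective variety over $k$, let $V$ be a variety of general type over $L$, and let $\psi\colon P_L\ratmap V$ be dominant. Let $\iota\colon V\ratmap\PP^M_L$ be the map given by a basis of the $\ell$-canonical forms on a smooth projective model of $V$. Then there is a $g\in\PGL_{M+1}(L)$ such that $g\circ\iota\circ\psi$ is the base change of a rational map $P\ratmap\PP^M_k$.
\end{lemma}
\begin{proof}
We may assume that $V$ is smooth and projective. Let $p=\dim V$. Pulling back forms identifies $H^0(V,\omega_V^{\otimes\ell})$ with a subspace
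\[ E\subset H^0\bigl(P,(\Omega^p_P)^{\otimes\ell}\bigr)\otimes_kL. \]
We claim that $E$ is defined over $k$.

By birational invariance of pluricanonical forms, $E\otimes_L\overline L$ is determined by the subfield $\overline L(V)\subset\overline L(P)$. The group $\Aut(\overline L/k)$ acts on $\overline L(P)$ and permutes the subfields of general type of $\overline L(P)/\overline L$. By Theorem \ref{thm:classical}(a), there are finitely many of these. So the point of the Grassmannian given by $E$ has a finite orbit under $\Aut(\overline L/k)$. An element of $\overline L\setminus k$ is transcendental over $k$, and therefore has an infinite orbit. The ratios of the Pl\"ucker coordinates of $E$ thus lie in $k$, which proves the claim.

Choose a basis $s_0,\ldots,s_M$ of $E$ defined over $k$. These tensors are proportional over $L(P)$, hence over $k(P)$. So $(s_0:\cdots:s_M)$ is a rational map $P\ratmap\PP^M_k$. Its base change differs from $\iota\circ\psi$ by a change of basis of $E$.
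\end{proof}

\section{The uniform Kobayashi--Ochiai theorem}

We first show that, as far as points of hereditary schemes are concerned, an extension with finite $\gamma$ behaves like a finitely generated one. Uniformity then follows by passing to an ultraproduct.

\begin{proposition}\label{prop0}
Let $k\supset\CC$ be algebraically closed, let $L/k$ be an extension with $\gamma(L/k)<\infty$, and let $H$ be a hereditary affine $k$-scheme. For every infinite set $\Sigma\subset H(L)$, there is an intermediate field $L_0$, finitely generated over $k$, such that $\Sigma\cap H(L_0)$ is infinite.
\end{proposition}
\begin{proof}
We may replace $\Sigma$ by an infinite subset finitely many times. By Lemma \ref{lem:generic}, we may assume that $\Sigma$ is generic in a geometrically integral closed subvariety $V\subset H_L$ of positive dimension. Then $V$ is hereditary, and in particular of general type. Fix a complete pluricanonical map $\iota\colon V\ratmap\PP^M_L$ which is birational onto its image. We may assume that $\iota$ is defined at all points of $\Sigma$.

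\smallbreak
\emph{Step 1. Let $(k',F,L')$ be a probe for $L/k$. After passing to an infinite subset of $\Sigma$, there is a $g\in\PGL_{M+1}(L')$ with $g(\iota(\Sigma))\subset\PP^M(k')$.}

Let $R=\Res_{L'/F}V_{L'}$, and let $\epsilon\colon R_{L'}\to V_{L'}$ be the canonical morphism. Each $x\in\Sigma\subset V(L')$ corresponds to a point $\tilde x\in R(F)$ with $\epsilon(\tilde x)=x$. By Lemma \ref{lem:generic}, we may assume that the points $\tilde x$ are generic in a geometrically integral closed subvariety $R_0\subset R$. By Lemma \ref{lem:weil}, the variety $R_0$ is of general type. Proposition \ref{prop:descent} gives a smooth projective variety $P$ over $k'$ and a birational map $\phi\colon R_0\ratmap P_F$ with $\phi(\tilde x)\in P(k')$ for almost all $x$.

Consider the rational map
\[ \psi=\epsilon\circ\phi_{L'}^{-1}\colon P_{L'}\ratmap V_{L'}. \]
For almost all $x\in\Sigma$, it is defined at $\phi(\tilde x)$ and sends this point to $x$. Since $\Sigma$ is generic in $V_{L'}$, the map $\psi$ is dominant. By Lemma \ref{lem:rigid}, there are $g\in\PGL_{M+1}(L')$ and $\theta\colon P\ratmap\PP^M_{k'}$ with $g\circ\iota\circ\psi=\theta_{L'}$. The points $\phi(\tilde x)$ are generic in $P$, so $\theta$ is defined at almost all of them. For almost all $x$ we therefore have
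\[ g(\iota(x))=\theta(\phi(\tilde x))\in\PP^M(k'). \]

\smallbreak
\emph{Step 2. After passing to an infinite subset of $\Sigma$, there is a $g_0\in\PGL_{M+1}(L)$ with $g_0(\iota(\Sigma))\subset\PP^M(k)$.}

Let $(k_j,F_j,L_j)$, for $1\leq j\leq r$, be separating probes. Apply Step 1 to each of them in turn. We obtain elements $g_j\in\PGL_{M+1}(L_j)$ with $g_j(\iota(\Sigma))\subset\PP^M(k_j)$ for all $j$.

The image of $\iota$ lies in no hyperplane. So only finitely many points of $\Sigma$ map into any given proper linear subspace. We can thus choose, one after another, points $x_0,\ldots,x_{M+1}\in\Sigma$ whose images are in general linear position. Let $g_0\in\PGL_{M+1}(L)$ send these images to the standard projective frame.

Fix $j$. The transformation $g_0g_j^{-1}\in\PGL_{M+1}(L_j)$ sends the $k_j$-rational frame $(g_j(\iota(x_i)))_i$ to the standard frame. A projective transformation is determined by its values on a frame, so $g_0g_j^{-1}\in\PGL_{M+1}(k_j)$. Hence $g_0(\iota(x))\in\PP^M(k_j)$ for every $x\in\Sigma$. This point is also $L$-rational. The ratios of its coordinates therefore lie in $L\cap k_j$ for all $j$, and so they lie in $k$.

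\smallbreak
\emph{Step 3. Conclusion.}

Choose generators $h_1,\ldots,h_s$ of the $k$-algebra $\mathcal O(H)$. As $g_0\circ\iota$ is birational onto its image, we can write
\[ h_i|_V=(A_i/B_i)\circ g_0\circ\iota, \]
where $A_i$ and $B_i$ are homogeneous polynomials of equal degree over $L$, and $B_i$ does not vanish identically on the image. Let $L_0$ be generated over $k$ by their coefficients. For almost all $x\in\Sigma$, no $B_i$ vanishes at the $k$-rational point $g_0(\iota(x))$. For these $x$, every $h_i(x)$ lies in $L_0$.
\end{proof}

\begin{corollary}\label{cor0}
Let $L/k$ and $H$ be as in Proposition \ref{prop0}. Then the fields $k(x)$, for $x\in H(L)$, are finite in number, and only finitely many points of $H(L)$ have any given locus.
\end{corollary}
\begin{proof}
Otherwise there is an infinite set of points which either generate pairwise distinct fields or all have the same locus. By Proposition \ref{prop0}, infinitely many of them lie in $H(L_0)$ with $L_0/k$ finitely generated. Their loci are of general type. This contradicts part (a) or part (b) of Theorem \ref{thm:classical}, respectively.
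\end{proof}

We now come to the main result. A rational map $f$ from a complex variety $X$ to an affine $\CC$-scheme $H$ is a point of $H(\CC(X))$. Its locus is the closure of its image, and $\CC(f)\subset\CC(X)$ is the function field of that closure.

\begin{theorem}\label{thm:final}
Let $H$ be a hereditary affine $\CC$-scheme and let $e$ be a positive integer. There is an integer $N=N(H,e)$ such that the following holds for every complex variety $X$ with $\gamma(X)\leq e$.
\begin{enumerate}[label=(\alph*)]
\item The rational maps $f\colon X\ratmap H$ give at most $N$ subfields $\CC(f)\subset\CC(X)$.
\item For every closed subvariety $Y\subset H$, there are at most $N$ dominant rational maps $X\ratmap Y$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:open}, this applies to a suitable dense open of any variety of general type.

\begin{proof}
Suppose that no bound works for (a), or that none works for (b). Then for every $\nu$ there are a variety $X_\nu$ with $\gamma(X_\nu)\leq e$ and distinct points
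\[ f_{1,\nu},\ldots,f_{\nu,\nu}\in H(\CC(X_\nu)). \]
In the first case they generate pairwise distinct fields. In the second case they all have the same locus.

Let $L$ be the ultraproduct of the fields $\CC(X_\nu)$, and let $k\subset L$ be the ultrapower of $\CC$. By Corollary \ref{cor:ultra}, we have $\gamma(L/k)\leq e$. For each $i\geq1$, the sequence $(f_{i,\nu})_{\nu\geq i}$ defines a point $f_i\in H(L)=H_k(L)$. These points are pairwise distinct.

In the first case, suppose that $k(f_i)=k(f_j)$. Then the coordinates of each of the two points are rational expressions over $k$ in the coordinates of the other. These finitely many identities hold for most $\nu$, with complex coefficients and non-zero denominators. So $\CC(f_{i,\nu})=\CC(f_{j,\nu})$ for most $\nu$, which forces $i=j$. Thus the fields $k(f_i)$ are pairwise distinct.

In the second case, let $h\in\mathcal O(H)\otimes_\CC k$. Representing its finitely many coefficients by sequences gives elements $h_\nu\in\mathcal O(H)$. We have $h(f_i)=0$ if and only if $h_\nu(f_{i,\nu})=0$ for most $\nu$. This condition does not depend on $i$. Thus the points $f_i$ all have the same locus in $H_k$.

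Both conclusions contradict Corollary \ref{cor0}.
\end{proof}

\begin{corollary}\label{cor:gamma}
Theorem \ref{thm1} holds. More generally, it holds with the assumption $\cgon(X)\leq e$ replaced by $\gamma(X)\leq e$.
\end{corollary}
\begin{proof}
Take $H$ from Proposition \ref{prop:universal}, and let $N=N(H,e)$. We may choose the representatives $Y$ to be closed subvarieties of $H$. By Theorem \ref{thm:final}(a), at most $N$ of them are dominated by $X$. By (b), each of these receives at most $N$ dominant maps. So the total is at most $N^2$. Lemma \ref{lem:gamma}(b) now gives Theorem \ref{thm1}.
\end{proof}

\begin{remark}\label{rem:sharp}
The bound must depend on the volume of the target. The hyperelliptic curve $y^2=x^{2g+1}-1$ has at least $4g+2$ automorphisms.

It is also not enough that $X$ is covered by curves of bounded gonality, even when $\dim X=\dim Y$. Let $C$ be a curve of genus two, and let $D\subset C^\nu$ be a general complete intersection curve. Then $X=C\times D$ is covered by hyperelliptic curves. The $\nu$ projections $D\to C$ give $\nu$ distinct dominant maps from $X$ to the fixed surface $C\times C$.
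\end{remark}

\begin{remark}\label{rem:charp}
The finiteness of separably dominant maps holds in every characteristic (see \cite{BJ}), but uniformity does not; compare \cite{CUV}. Let $p\geq5$ and $q=p^\nu$. Over $\overline{\mathbb F}_p$, consider the hyperelliptic curves
\[ X\colon\ u^2=t^q-t,\qquad Y\colon\ y^2=x^p-x. \]
For $a\in\mathbb F_q^\times$, the polynomial $x=\sum_{i=0}^{\nu-1}(at)^{p^i}$ satisfies $x^p-x=a(t^q-t)$ and $dx=a\,dt$. Setting $y=\sqrt a\,u$ gives at least $q-1$ separable maps from $X$ onto the fixed curve $Y$, whose genus is $(p-1)/2\geq 2$.
\end{remark}

We end with the arithmetic application. The Bombieri--Lang conjecture asserts that the rational points of a positive-dimensional variety of general type over a number field are not dense. Two proofs of it have been announced; see \cite[\S1]{GHX}.

\begin{corollary}\label{cor:arith}
Assume the Bombieri--Lang conjecture. Let $X$ be a geometrically integral variety over a number field $K\subset\CC$ whose closed points of degree at most $e$ are dense. Then $\gamma(X_\CC)\leq e$. In particular, the conclusion of Theorem \ref{thm1} holds for $X_\CC$, with a bound depending only on $e$, $n$ and $v$.
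\end{corollary}
\begin{proof}
We may assume that $X$ is affine and that its closed points of degree exactly $d$ are dense, for some $d\leq e$. These points are $K$-points of the space $X^{(d)}$ of unordered $d$-tuples of distinct points of $X$. Choose an irreducible component $S$ of their closure in $X^{(d)}$ such that the closed points of $X$ corresponding to points of $S(K)$ are still dense. Since $S(K)$ is dense in $S$, the variety $S$ is geometrically integral.

The universal family over $S$ is finite \'etale of degree $d$ and dominates $X$. So some irreducible component $Z$ of its base change to $\CC$ dominates $X_\CC$ and has degree at most $d$ over $S_\CC$. By Lemma \ref{lem:gamma}(a), it remains to see that $\CC(S)/\CC$ is Lang-trivial.

Suppose that $S_\CC$ dominates a variety of general type of positive dimension. Apply Lemma \ref{lem:rigid} to the extension $\CC/\overline K$, a smooth projective model of $S_{\overline K}$, and a birational pluricanonical map. It shows that $S$ dominates such a variety over $\overline K$, and hence over a number field. The image of $S(K)$ is dense in that variety, a contradiction. The last assertion follows from Corollary \ref{cor:gamma}.
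\end{proof}

Two questions remain. The first is how $N(e,n,v)$ grows with $e$. Polynomial growth would already give, for a fixed target curve, a bound in de Franchis's theorem which is polynomial in the genus of the source, as conjectured in \cite{Hei}. The second is whether the number of dominant orbifold morphisms from a smooth proper variety $X$ to a fixed smooth proper orbifold pair of general type, which is finite by \cite{BJ}, is bounded in terms of $\cgon(X)$.

\begin{thebibliography}{BDELU}

\bibitem[Abr]{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997).

\bibitem[AV]{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996).

\bibitem[BD]{BD} T. Bandman and G. Dethloff, \emph{Estimates of the number of rational mappings from a fixed variety to varieties of general type}, Ann. Inst. Fourier \textbf{47} (1997).

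\bibitem[BDELU]{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017).

\bibitem[BJ]{BJ} F. Bartsch and A. Javanpeykar, \emph{Kobayashi--Ochiai's finiteness theorem for orbifold pairs of general type}, arXiv preprint, 2023.

\bibitem[BJR]{BJR} F. Bartsch, A. Javanpeykar and E. Rousseau, \emph{The theorem of Maehara--Severi for maps of general type}, arXiv:2602.02314.

\bibitem[Cam]{Cam} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[CHM]{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[CUV]{CUV} R. Concei\c{c}\~ao, D. Ulmer and J. F. Voloch, \emph{Unboundedness of the number of rational points on curves over function fields}, New York J. Math. \textbf{18} (2012).

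\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006).

\bibitem[Hei]{Hei} G. Heier, \emph{Effective finiteness theorems for maps between canonically polarized compact complex manifolds}, arXiv:math/0311086.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. \textbf{31} (1975).

\bibitem[Mae]{Mae} K. Maehara, \emph{A finiteness property of varieties of general type}, Math. Ann. \textbf{262} (1983).

\bibitem[NP]{NP} J. C. Naranjo and G. P. Pirola, \emph{Bounds of the number of rational maps between varieties of general type}, Amer. J. Math. \textbf{129} (2007).

\bibitem[OAI]{OAI} OpenAI, preprint on Vojta's conjecture, 2026; reference [115] of \cite{GHX}.

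\bibitem[Pac]{Pac} P. Pacelli, \emph{Uniform boundedness for rational points}, Duke Math. J. \textbf{88} (1997).

\bibitem[SF]{SF} \emph{A new stable field}, arXiv:2612.31953.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[Tak]{Tak} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006).

\bibitem[Tan]{Tan} M. Tanabe, \emph{Improved bounds on the number of holomorphic maps between compact Riemann surfaces}, arXiv:2605.21137.

\bibitem[Tsu]{Tsu} H. Tsuji, \emph{Pluricanonical systems of projective varieties of general type I, II}, Osaka J. Math. \textbf{43} (2006) and \textbf{44} (2007).

\bibitem[Vie]{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).

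\end{thebibliography}

\end{document}
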